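\documentclass[reqno,11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Hc{{\mathcal H}}
\newcommand\DT{\operatorname{DT}}
\newcommand\eps{\epsilon}
\newcommand\kb{{\mathbf k}}
\newcommand\lb{{\mathbf l}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Spectral and non-spectral DT-operators]{Spectral and non-spectral DT-operators in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

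\begin{abstract}
It is shown that a DT-operator is spectral in the sense of Dunford if and only if its Brown measure $\mu$ is purely atomic and the sums $\sum_{b\ne a}\mu(\{b\})|a-b|^{-2}$ are bounded uniformly over the atoms $a$.
In particular, some DT-operators with infinite spectrum are spectral.
The proof rests on optimal upper and lower bounds for the angle between the Haagerup--Schultz projections of any two disjoint Borel sets.
It is also proved that, for every element of a finite von Neumann algebra, the non-zero angle property implies the uniformly non-zero angle property.
\end{abstract}


\maketitle

\section{Introduction}

In~\cite{DKU21}, Dykema and Krishnaswamy-Usha proved that an element of a finite von Neumann algebra is \emph{spectral}, in the sense of Dunford~\cite{D54}, exactly when it is decomposable and the angles between its complementary Haagerup--Schultz subspaces~\cite{HS09} are bounded away from zero.
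They used this to show that the circular free Poisson operators are not spectral.

These operators are examples of the DT-operators of Dykema and Haagerup~\cite{DH04a}, which are indexed by a compactly supported probability measure $\mu$ on $\Cpx$ and a number $c>0$, and which are all decomposable.
The main theorem of~\cite{DKU23} says that a $\DT(\mu,c)$-operator is not spectral if $\mu$ is radially symmetric and has infinite radial density at some radius.
The sequel~\cite{DKU2} reaches the same conclusion when an atom of $\mu$ is an accumulation point of the support, or when the ratio $\mu(D)/\operatorname{area}(D)$ is unbounded over the discs $D$ that are centered at an atom and carry some further mass.
In the other direction, only the finitely supported measures were known to give spectral operators, and it is asked in~\cite{DKU2} whether there are any others.

In this paper we determine all of the spectral DT-operators.
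We show (Theorem~\ref{thm:main}) that \emph{a $\DT(\mu,c)$-operator is spectral if and only if $\mu$ is purely atomic and}
\begin{equation}\label{eq:intro}
\sup_a\ \sum_{b\ne a}\frac{\mu(\{b\})}{|a-b|^2}<\infty,
\end{equation}
\emph{where $a$ and $b$ range over the atoms of $\mu$.}
Thus a non-atomic part, however small, rules out spectrality, and no symmetry or concentration hypothesis is needed.
On the other hand, many measures of infinite support satisfy~\eqref{eq:intro}.
One of them is $\sum_n2^{-n}\delta_{1/n}$, a case left open in~\cite{DKU2}.

The classification follows from an estimate (Theorem~\ref{thm:angle}) for the angle $\alpha$ between the Haagerup--Schultz subspaces of two disjoint Borel sets.
Let $\kappa$ be the essential supremum, over the points $z$ of either set, of the integral of $|z-w|^{-2}\,d\mu(w)$ over the other set, and put $s=c^2\kappa$.
Then
\[
\sqrt{e^s-1}\le\cot\alpha\le\Phi(s)\le2e^{4s},
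\]
where $\Phi(s)$ is the value of $\cot\alpha$ for two atoms of equal mass.
The first two inequalities are optimal for every $s$.
We also answer Question~4.5 of~\cite{DKU21}: for any element of a finite von Neumann algebra, if all angles between complementary Haagerup--Schultz subspaces are positive, then they are bounded away from zero (Proposition~\ref{prop:nza}).

The idea of reading off the angle from the corner of an upper triangular $2\times2$ matrix is taken from~\cite{DKU23}, and the expansion of moments over trees from~\cite{DH04a}.
Our lower bound is an analogue of the formula of Chalker and Mehlig~\cite{CM98} (see also~\cite{BD20}) for the mean eigenvector overlap of a Ginibre matrix with given eigenvalues.
The upper bound comes from a term-by-term comparison of moments with the case of two equal atoms.

Here is the plan of the paper.
Section~\ref{sec:prelim} recalls spectral operators and Haagerup--Schultz projections.
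Section~\ref{sec:angles} concerns angles for general operators.
Section~\ref{sec:DT} collects the facts about DT-operators that we use.
In Section~\ref{sec:riesz} we estimate the norms of Riesz idempotents of DT-operators.
In Section~\ref{sec:main} we prove the main results and give examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Spectral operators}

A bounded operator $A$ on a Hilbert space is \emph{spectral} if it commutes with a bounded, countably additive, idempotent-valued measure $R$ on the Borel sets of $\Cpx$, with $R(\Cpx)=1$, such that the restriction of $A$ to the range of $R(B)$ has spectrum in $\overline B$ for every $B$.
Equivalently, $A$ is similar to the sum of a normal operator and a quasinilpotent operator that commute; see~\cite{D54} and~\cite[Section~3]{DKU21}.

\subsection{Brown measure and Haagerup--Schultz projections}

We always let $\Mcal\subseteq B(\Hc)$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and we give its corners the renormalized trace.
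The Brown measure~\cite{B83} of $A\in\Mcal$ is denoted $\mu_A$.
It is a probability measure supported in $\sigma(A)$.
Parts (i) and (ii) of the next theorem are from~\cite{HS09}, part (iii) is from~\cite{Sch06} and part (iv) is from~\cite{CDSZ}.

\begin{thm}\label{thm:hs}
For $A\in\Mcal$ and every Borel set $B\subseteq\Cpx$ there is an $A$-invariant projection $P(A,B)\in\Mcal$, and the following hold.
\begin{enumerate}[(i)]
\item $\tau(P(A,B))=\mu_A(B)$.
\item If $q\in\Mcal$ is $A$-invariant and the Brown measure of $Aq$ in $q\Mcal q$ is concentrated in $B$, then $q\le P(A,B)$.
\item The map $B\mapsto P(A,B)$ takes countable unions to joins and countable intersections to meets.
\item If $q\ne0$ is $A$-invariant, then $P(Aq,B)$, computed in $q\Mcal q$, equals $P(A,B)\wedge q$.
\end{enumerate}
\end{thm}

Comparing both projections with $P(A,B\cap C)$, we get from (i) and (iii)
\begin{equation}\label{eq:Pcont}
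\|P(A,B)-P(A,C)\|_2\le2\,\mu_A(B\triangle C)^{1/2}.
\end{equation}

\section{The non-zero angle properties}
\label{sec:angles}

The \emph{angle} $\alpha(p,q)\in[0,\pi/2]$ between two projections is given by $\cos\alpha(p,q)=\|pq\|$.
If $p\vee q=1$ and $\alpha(p,q)>0$, then there is a bounded idempotent $R$ with range $p\Hc$ and kernel $q\Hc$ (see~\cite[Lemma~4.1]{DKU21}).
For any bounded idempotent $R\ne0$ with range $p\Hc$ and kernel $q\Hc$, the distance from the unit sphere of $p\Hc$ to $q\Hc$ is $\sin\alpha(p,q)$, so
\begin{equation}\label{eq:Rnorm}
\|R\|=1/\sin\alpha(p,q).
\end{equation}

\begin{defi}[\cite{DKU21}]
For $A\in\Mcal$ and disjoint Borel sets $B$ and $C$, write
\[
\alpha_A(B,C)=\alpha(P(A,B),P(A,C)),\qquad\alpha(A)=\inf_B\alpha_A(B,B^c).
\]
The operator $A$ has the \emph{non-zero angle} (NZA) property if $\alpha_A(B,B^c)>0$ for every $B$, and the \emph{uniformly non-zero angle} (UNZA) property if $\alpha(A)>0$.
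\end{defi}

\begin{thm}[{\cite[Corollary~4.9]{DKU21}}]\label{thm:specunza}
An element of $\Mcal$ is spectral if and only if it is decomposable and has the UNZA property.
\end{thm}

The next result is in the spirit of Bade's theorem~\cite{Ba55} that complete Boolean algebras of idempotents are bounded.
The proof is the category argument familiar from the Nikodym boundedness theorem.

\begin{prop}\label{prop:nza}
If $A\in\Mcal$ has the NZA property, then it has the UNZA property.
\end{prop}

\begin{proof}
Let $R(B)$ be the bounded idempotent with range $P(A,B)\Hc$ and kernel $P(A,B^c)\Hc$.
If $B$ and $C$ are disjoint, then $R(B\cup C)=R(B)+R(C)$.
Indeed, the two sides agree on the ranges of $P(A,B)$, $P(A,C)$ and $P(A,(B\cup C)^c)$, and these span a dense subspace.

The Borel sets modulo null sets form a complete metric space under the distance $\mu_A(B\triangle C)$.
By hypothesis, this space is the union of the sets
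\[
\mathcal F_n=\{B:\|P(A,B)P(A,B^c)\|^2\le1-n^{-2}\},\qquad n\ge1.
\]
Each $\mathcal F_n$ is closed, by~\eqref{eq:Pcont} and because closed balls of $\Mcal$ are $\|\cdot\|_2$-closed.
By Baire's theorem, some $\mathcal F_n$ contains an open ball, with center $B_0$ and radius $\delta$, say.
If $\mu_A(C)<\delta$, then $B_0\cup C$ and $B_0\setminus C$ lie in this ball, so~\eqref{eq:Rnorm} gives
\[
\|R(C)\|=\|R(B_0\cup C)-R(B_0\setminus C)\|\le2n.
\]
Every point has a punctured neighborhood of measure less than $\delta$.
Since $\mu_A$ has compact support, we can therefore partition $\Cpx$ into Borel sets $C_1,\ldots,C_m$, each of which is a singleton or has measure less than $\delta$.
For every Borel set $B$ we then have
\[
\|R(B)\|\le\sum_{j=1}^m\|R(B\cap C_j)\|\le\sum_{j=1}^m\max(2n,\|R(C_j)\|).
\]
By~\eqref{eq:Rnorm}, $\alpha(A)>0$.
\end{proof}

When the spectrum is disconnected, angles can be computed from the holomorphic functional calculus, as in the proof of~\cite[Theorem~4.2]{DKU21}.

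\begin{lemma}\label{lem:riesz}
Let $B$ and $C$ be disjoint compact sets of positive $\mu_A$-measure with $\sigma(A)\subseteq B\cup C$, and let $R=1_B(A)$ be the Riesz idempotent.
Suppose $R=p-Y$, where $p$ is a projection and $Y=pY(1-p)$.
Then
\[
\cot\alpha_A(B,C)=\|Y\|.
\]
Moreover, this number and the moments $\tau((Y^*Y)^m)$ depend only on $B$, $C$ and the $*$-moments of $A$.
\end{lemma}

\begin{proof}
The range of $R$ is $p\Hc$; let $p'$ be the projection onto its kernel.
The restrictions of $A$ to these subspaces have spectra in $B$ and $C$, so $p\le P(A,B)$ and $p'\le P(A,C)$ by Theorem~\ref{thm:hs}(ii).
Since $p\vee p'=1$, we have $\tau(p)+\tau(p')\ge1=\mu_A(B)+\mu_A(C)$, and both inclusions are equalities.
Now $RR^*=p+YY^*$ gives $\|R\|^2=1+\|Y\|^2$, and the first assertion follows from~\eqref{eq:Rnorm}.

As $\tau$ is faithful, the $*$-moments of $A$ determine $C^*(1,A)$ with its trace, and hence the $*$-moments of $R$.
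Finally, $|R-R^*|^2=Y^*Y+YY^*$ is a sum of orthogonal terms, so $2\tau((Y^*Y)^m)=\tau(|R-R^*|^{2m})$ for $m\ge1$.
\end{proof}

\section{DT-operators}
\label{sec:DT}

Let $\Dc=L^\infty([0,1])\subseteq\Mcal$, with $\tau$ restricting to Lebesgue integration.
Let $T$ be the \emph{quasinilpotent DT-operator}, that is, the upper triangular part of a standard semicircular element free from $\Dc$~\cite[Section~4]{DH04a}.
It satisfies $1_{(t,1]}T1_{[0,t]}=0$ for $0<t<1$.
If $f\in\Dc$ has distribution $\mu$ and $c>0$, then the $*$-moments of $f+cT$ depend only on $\mu$ and $c$.
A \emph{$\DT(\mu,c)$-operator} is an element of a tracial von Neumann algebra with these $*$-moments.

The following facts come from~\cite{DH04a}; in this form they are Theorems~4.4 and~4.2 of~\cite{DKU23}.

\begin{thm}\label{thm:dt}
Let $Z$ be a $\DT(\mu,c)$-operator.
\begin{enumerate}[(i)]
\item $Z$ is decomposable, $\mu_Z=\mu$, and $\sigma(Z)$ is the support of $\mu$.
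\item If $\mu(B)>0$ and $p=P(Z,B)$, then $Zp$ is a $\DT(\mu(B)^{-1}\mu|_B,c\sqrt{\mu(B)})$-operator in $p\Mcal p$.
\item If $\mu=t\mu_1+(1-t)\mu_2$ with $0<t<1$, then $Z$ has the same $*$-moments as $Z_1+cpXq+Z_2$.
Here $X$ is a standard semicircular element free from a von Neumann algebra $\Nc$, the projections $p$ and $q=1-p$ lie in $\Nc$, $\tau(p)=t$, and $Z_1\in p\Nc p$ and $Z_2\in q\Nc q$ are $\DT(\mu_1,c\sqrt t)$ and $\DT(\mu_2,c\sqrt{1-t})$-operators, respectively.
\end{enumerate}
\end{thm}

\'Sniady~\cite{S03} proved that $\tau(((T^k)^*T^k)^m)=m^{mk}/(mk+1)!$ for $k,m\ge1$.
Taking $m$th roots gives $\|T^k\|=(e/k)^{k/2}$.
Since $ex\le e^x$, it follows that
\begin{equation}\label{eq:Tk}
\|T^k\|\le\rho^{-k}e^{\rho^2/2}\qquad(k\ge0,\ \rho>0).
\end{equation}

Let $E$ be the trace-preserving conditional expectation onto $\Dc$.
By the appendix of~\cite{DH04b}, $T$ is $\Dc$-valued circular: the only nonzero $\Dc$-valued free cumulants of $(T,T^*)$ are
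\begin{equation}\label{eq:cov}
E(TbT^*)(x)=\int_x^1b(y)\,dy,\qquad E(T^*bT)(x)=\int_0^xb(y)\,dy.
\end{equation}
Thus~\cite[Lemma~5.3]{DKU23} applies, and gives
\begin{equation}\label{eq:bT}
\|b_0Tb_1\cdots Tb_n\|\le\|T^n\|\prod_{j=0}^n\|b_j\|\qquad(b_0,\ldots,b_n\in\Dc).
\end{equation}

We will compute moments with the trees of~\cite[Section~2]{DH04a}.
Given $\eps(1),\ldots,\eps(n)\in\{1,*\}$, take a polygon with corners $1,\ldots,n$, whose $j$th side joins $j$ and $j+1$ (mod $n$).
Direct this side from $j$ to $j+1$ if $\eps(j)=1$, and the opposite way if $\eps(j)=*$.
A non-crossing pairing $\pi$ of the sides is \emph{admissible} if each pair has one side labeled $1$ and one labeled $*$.
Gluing paired sides so that their directions agree produces a directed tree $G_\pi$ with $n/2$ edges.
Let $V_\pi$ be its vertex set, let $[j]\in V_\pi$ be the image of the corner $j$, and put
\[
\Omega_\pi=\{x\in[0,1]^{V_\pi}:x_u<x_v\text{ for every edge }u\to v\text{ of }G_\pi\}.
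\]

\begin{lemma}\label{lem:tree}
For $b_1,\ldots,b_n\in\Dc$,
\[
\tau(b_1T^{\eps(1)}\cdots b_nT^{\eps(n)})=\sum_{\pi\text{ admissible}}\ \int_{\Omega_\pi}\prod_{j=1}^nb_j(x_{[j]})\,dx.
\]
\end{lemma}

\begin{proof}
The moment-cumulant formula~\cite{Sp98} writes the left side as a sum over admissible pairings.
The term for $\pi$ is computed by repeatedly replacing two paired neighbors $TbT^*$ or $T^*bT$ by the corresponding function in~\eqref{eq:cov}, and finally integrating over $[0,1]$.
Two paired neighbors enclose a leaf of the tree, and the replacement integrates out the variable of that leaf, subject to the inequality attached to its edge.
Induction on the number of edges gives the formula.
\end{proof}

In particular, for $j,k\ge0$,
\begin{equation}\label{eq:orth}
\tau((T^j)^*T^k)=\frac{\delta_{jk}}{(k+1)!}.
\end{equation}

\section{Riesz idempotents of DT-operators}
\label{sec:riesz}

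\begin{defi}
For a Borel set $B$, let $U_B(z)=\int_B|z-w|^{-2}\,d\mu(w)$.
For disjoint Borel sets $B$ and $C$ of positive measure, let
\[
\kappa_\mu(B,C)=\max\Big(\esssup_{z\in B}U_C(z),\ \esssup_{w\in C}U_B(w)\Big)\in(0,\infty],
\]
where the essential suprema are with respect to $\mu$.
For $s>0$, let
\[
\Phi(s)=\cot\alpha_{Z_0}(\{0\},\{1\}),
\]
where $Z_0$ is a $\DT(\frac12\delta_0+\frac12\delta_1,\sqrt{2s})$-operator.
\end{defi}

The normalization is such that $c^2\kappa_\mu(\{0\},\{1\})=s$ for the operator $Z_0$.

In this section, $B$ and $C$ are disjoint \emph{compact} sets with $\mu(B)=t\in(0,1)$ and $\mu(C)=1-t$, and $\kappa=\kappa_\mu(B,C)$.
Choose $f\in\Dc$ with distribution $\mu$ that maps $[0,t]$ into $B$ and $(t,1]$ into $C$, and put
\[
Z=f+cT,\qquad p=1_{[0,t]},\qquad q=1-p.
\]
Fix a cycle $\Gamma$, at distance $d>0$ from $B\cup C$, having winding number $1$ about every point of $B$ and $0$ about every point of $C$.
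Let $g_\zeta=p(\zeta-f)^{-1}$ and $g'_\zeta=q(\zeta-f)^{-1}$, and for $k,l\ge0$ define
\[
Y_{k,l}=-\frac1{2\pi i}\int_\Gamma(g_\zeta T)^{k+1}g'_\zeta\,(Tg'_\zeta)^l\,d\zeta\in p\Mcal q.
\]
By~\eqref{eq:bT},
\begin{equation}\label{eq:Ykl}
\|Y_{k,l}\|\le\frac{\operatorname{length}(\Gamma)}{2\pi}\,d^{-k-l-2}\,\|T^{k+l+1}\|.
\end{equation}
Since $T$ is quasinilpotent, the series
\[
Y=\sum_{k,l\ge0}c^{k+l+1}Y_{k,l}
\]
converges absolutely, with a majorant that does not depend on $f$.

\begin{lemma}\label{lem:expand}
We have $1_B(Z)=p-Y$.
Consequently, $\cot\alpha_Z(B,C)=\|Y\|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:bT}, the series
\[
(\zeta-Z)^{-1}=\sum_{n\ge0}c^n\big((g_\zeta+g'_\zeta)T\big)^n(g_\zeta+g'_\zeta)
\]
converges uniformly on $\Gamma$.
Since $qTp=0$, the coefficient of $c^n$ is
\[
(g_\zeta T)^ng_\zeta+(g'_\zeta T)^ng'_\zeta+\sum_{k+l+1=n}(g_\zeta T)^{k+1}g'_\zeta(Tg'_\zeta)^l.
\]
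Apply $\frac1{2\pi i}\int_\Gamma d\zeta$.
The second term is holomorphic off $C$, so it gives $0$.
The first is holomorphic off $B$ and is $O(|\zeta|^{-n-1})$ at infinity, so it gives $p$ if $n=0$ and $0$ otherwise.
The remaining terms add up to $-Y$.
Now use Lemma~\ref{lem:riesz}.
\end{proof}

When Lemma~\ref{lem:tree} is applied to a product involving $Y_{k,l}$, the contour integral produces the scalar kernel
\[
h_{k,l}(z_0,\ldots,z_k;w_0,\ldots,w_l)=-\frac1{2\pi i}\int_\Gamma\prod_{a=0}^k\frac1{\zeta-z_a}\prod_{b=0}^l\frac1{\zeta-w_b}\,d\zeta
\]
on $B^{k+1}\times C^{l+1}$.
Let $\Lambda_{k,l}$ be the set of the $\binom{k+l}k$ lattice paths from $(0,0)$ to $(k,l)$ with steps $(1,0)$ and $(0,1)$.
We regard each path as the set of its $k+l+1$ points.

\begin{lemma}\label{lem:kernel}
We have
\[
h_{k,l}=(-1)^l\sum_{\gamma\in\Lambda_{k,l}}\ \prod_{(a,b)\in\gamma}\frac1{w_b-z_a}.
\]
For each $\gamma\in\Lambda_{k,l}$, the edges $\{z_a,w_b\}$, $(a,b)\in\gamma$, form a spanning tree on the set of symbols $\{z_0,\ldots,z_k,w_0,\ldots,w_l\}$.
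\end{lemma}

\begin{proof}
The residue theorem gives $h_{0,0}=(w_0-z_0)^{-1}$.
For $(k,l)\ne(0,0)$, the identity
\[
\frac{w_l-z_k}{(\zeta-z_k)(\zeta-w_l)}=\frac1{\zeta-w_l}-\frac1{\zeta-z_k}
\]
gives $(w_l-z_k)h_{k,l}=h_{k-1,l}-h_{k,l-1}$.
Here a term with an index $-1$ is zero, because its integrand either has no pole in $B$, or has no pole in $C$ and is $O(|\zeta|^{-2})$.
The formula follows by induction on $k+l$.
The starting point of $\gamma$ gives one edge, and each step attaches one new vertex by one new edge, so the edges form a spanning tree.
\end{proof}

We can now estimate $\|Y\|$ from below.

\begin{prop}\label{prop:lower}
We have $\cot^2\alpha_Z(B,C)\ge e^{c^2\kappa}-1$.
\end{prop}

\begin{proof}
Let $0\le b\in q\Dc$, and apply Lemma~\ref{lem:tree} to $\tau(bY_{k',l'}^*Y_{k,l})$.
The underlying word is $(T^*)^{k'+l'+1}T^{k+l+1}$.
It has an admissible pairing only if $k'+l'=k+l$.
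The pairing is then unique, and its tree is a directed path.
The integrand vanishes unless exactly $k+1$ of the variables lie in $[0,t]$, and likewise unless exactly $k'+1$ of them do.
So the trace is zero for $(k',l')\ne(k,l)$.
It is nonnegative for $(k',l')=(k,l)$.

By Lemma~\ref{lem:kernel}, $h_{k,0}=\prod_a(w_0-z_a)^{-1}$.
Hence
\begin{align*}
\tau(bY_{k,0}^*Y_{k,0})&=\int_t^1b(y)\int_{0<x_0<\cdots<x_k<t}\ \prod_{a=0}^k|f(y)-f(x_a)|^{-2}\,dx\,dy\\
&=\int_t^1b(y)\,\frac{U_B(f(y))^{k+1}}{(k+1)!}\,dy.
\end{align*}
Discarding the terms with $l>0$, we obtain
\[
\|Y\|^2\,\tau(b)\ge\tau(bY^*Y)\ge\int_t^1b(y)\big(e^{c^2U_B(f(y))}-1\big)\,dy.
\]
Since $b$ is arbitrary, $\cot^2\alpha_Z(B,C)\ge e^{c^2U_B(w)}-1$ for $\mu$-almost every $w\in C$.
By Lemma~\ref{lem:riesz}, the angle does not depend on the realization of $Z$, so we may also interchange $B$ and $C$.
\end{proof}

The next result says that two equal atoms give the smallest possible angle.

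\begin{prop}\label{prop:upper}
If $c^2\kappa\le s$, then $\cot\alpha_Z(B,C)\le\Phi(s)$.
In particular, $\Phi$ is nondecreasing.
\end{prop}

\begin{proof}
Fix $m\ge1$.
For $\kb=(k_1,\ldots,k_{2m})$ and $\lb=(l_1,\ldots,l_{2m})$, put $n=\sum_r(k_r+l_r+1)$.
Then
\begin{equation}\label{eq:moment}
\tau((Y^*Y)^m)=\sum_{\kb,\lb}c^n\,\tau\big(Y_{k_1,l_1}^*Y_{k_2,l_2}\cdots Y_{k_{2m-1},l_{2m-1}}^*Y_{k_{2m},l_{2m}}\big).
\end{equation}

\smallskip\noindent
\emph{Step 1: expansion over trees.}
Fix $\kb$ and $\lb$, and apply Lemma~\ref{lem:tree} under the $2m$ contour integrals.
The polygon consists of $2m$ arcs, one for each factor.
The sides of the even arcs are labeled $1$, and those of the odd arcs are labeled $*$.

Let $\pi$ be admissible.
The image in $G_\pi$ of the $r$th arc is a directed walk in a directed tree, hence a path with distinct vertices.
In the direction of the arrows, call these vertices
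\[
u^r_0,\ldots,u^r_{k_r},\ v^r_0,\ldots,v^r_{l_r}.
\]
Each edge of $G_\pi$ comes from one side labeled $1$ and one labeled $*$.
Thus \emph{the even paths partition the edges of $G_\pi$, and so do the odd paths.}

Let $V_B$ be the set of all the $u^r_a$, and $V_C$ the set of all the $v^r_b$.
The integrand vanishes unless $x_u\le t$ for $u\in V_B$ and $x_v>t$ for $v\in V_C$.
So $\pi$ contributes only if $V_B$ and $V_C$ are disjoint, in which case they partition $V_\pi$.
Let $\Pi(\kb,\lb)$ be the set of such $\pi$.
For $\pi\in\Pi(\kb,\lb)$ and $\xi\in B^{V_B}\times C^{V_C}$, put
\[
H_r(\xi)=h_{k_r,l_r}(\xi_{u^r_0},\ldots,\xi_{u^r_{k_r}};\xi_{v^r_0},\ldots,\xi_{v^r_{l_r}}),\qquad
H=\prod_{r\text{ odd}}\overline{H_r}\prod_{r\text{ even}}H_r.
\]
The contribution of $\pi$ is the integral of $H\big((f(x_v))_{v\in V_\pi}\big)$ over the set $\Omega_\pi\cap\big([0,t]^{V_B}\times(t,1]^{V_C}\big)$.

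Substitute $x_u=ty_u$ for $u\in V_B$ and $x_v=t+(1-t)y_v$ for $v\in V_C$.
An edge between the two classes points from $V_B$ to $V_C$, so its inequality holds automatically.
Up to a null set, the domain becomes the set $\Omega'_\pi\subseteq[0,1]^{V_\pi}$ defined by $y_u<y_v$ for the edges $u\to v$ with both ends in the same class.
Let $\omega_\pi$ be its volume.
Note that $\Pi(\kb,\lb)$ and $\omega_\pi$ do not depend on $\mu$, $c$, $B$ or $C$.

\smallskip\noindent
\emph{Step 2: separating order from spectrum.}
By Lemma~\ref{lem:riesz}, the left side of~\eqref{eq:moment} does not depend on $f$.
Take $1$-periodic Borel maps $\phi:\mathbb R\to B$ and $\psi:\mathbb R\to C$ whose distributions on $[0,1]$ are $t^{-1}\mu|_B$ and $(1-t)^{-1}\mu|_C$.
For $N\ge1$, we may use the function $f=f_N$ given by
\[
f_N(ty)=\phi(Ny),\qquad f_N(t+(1-t)y)=\psi(Ny)\qquad(0<y<1).
\]
If $F$ is a bounded Borel function on $\mathbb R^{V_\pi}$ that is $1$-periodic in each variable, then
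\[
\lim_{N\to\infty}\int_{\Omega'_\pi}F(Ny)\,dy=\omega_\pi\int_{[0,1]^{V_\pi}}F(y)\,dy.
\]
(This is clear for a box in place of $\Omega'_\pi$, and follows in general by approximation.)
So the contribution of $\pi$ tends to $\omega_\pi I_\pi$, where
\[
I_\pi=\int H\,d\nu,\qquad\nu=(\mu|_B)^{\otimes V_B}\otimes(\mu|_C)^{\otimes V_C}.
\]
The Jacobian $t^{|V_B|}(1-t)^{|V_C|}$ has been absorbed into $\nu$.
The bound~\eqref{eq:Ykl} is uniform in $N$, so dominated convergence in~\eqref{eq:moment} gives
\begin{equation}\label{eq:moment2}
\tau((Y^*Y)^m)=\sum_{\kb,\lb}\ \sum_{\pi\in\Pi(\kb,\lb)}\omega_\pi\,c^nI_\pi.
\end{equation}

\smallskip\noindent
\emph{Step 3: estimating $I_\pi$.}
Expand $\prod_{r\text{ even}}H_r$ by Lemma~\ref{lem:kernel}.
There are $\prod_{r\text{ even}}\binom{k_r+l_r}{k_r}$ terms, each of modulus
\[
\prod_{\{u,v\}\in S}|\xi_u-\xi_v|^{-1}.
\]
Here $S$ is the multigraph obtained from $G_\pi$ by replacing each even path with a spanning tree on the vertices of that path.
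The even paths partition the edges of $G_\pi$, so $S$ is connected and has $n/2=|V_\pi|-1$ edges.
Therefore $S$ is a tree.
All of its edges join $V_B$ to $V_C$.

Choose a root of $S$, in $V_B$ if $t\le\frac12$ and in $V_C$ otherwise, and integrate out the other vertices one leaf at a time.
Each integration gives a factor $U_C(\xi_u)$ with $\xi_u\in B$, or $U_B(\xi_v)$ with $\xi_v\in C$, and this is at most $\kappa$ almost everywhere.
Hence
\[
\int\prod_{\{u,v\}\in S}|\xi_u-\xi_v|^{-2}\,d\nu\le\min(t,1-t)\,\kappa^{n/2}\le\tfrac12\kappa^{n/2}.
\]
By the triangle inequality in $L^2(\nu)$,
\[
\Big\|\prod_{r\text{ even}}H_r\Big\|_{L^2(\nu)}\le\big(\tfrac12\kappa^{n/2}\big)^{1/2}\prod_{r\text{ even}}\binom{k_r+l_r}{k_r},
\]
and the same holds for the odd indices.
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:Ipi}
|c^nI_\pi|\le\tfrac12s^{n/2}\prod_{r=1}^{2m}\binom{k_r+l_r}{k_r}.
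\end{equation}

\smallskip\noindent
\emph{Step 4: two equal atoms.}
Consider the case $B=\{0\}$, $C=\{1\}$, $t=\frac12$, $c^2=2s$, and write $Y_0$ for the corresponding $Y$.
Here $H_r=(-1)^{l_r}\binom{k_r+l_r}{k_r}$, and $\nu$ is a point mass of weight $2^{-n/2-1}$.
The sums $\sum_{r\text{ odd}}l_r$ and $\sum_{r\text{ even}}l_r$ both count the edges of $G_\pi$ with two ends in $V_C$, so the signs cancel.
Thus $c^nI_\pi$ \emph{equals} the right side of~\eqref{eq:Ipi}.

Returning to the general case, \eqref{eq:moment2} and~\eqref{eq:Ipi} give $\tau((Y^*Y)^m)\le\tau((Y_0^*Y_0)^m)$ for every $m$.
Taking $2m$th roots and using that $\tau$ is faithful, we conclude that $\|Y\|\le\|Y_0\|=\Phi(s)$.
\end{proof}

It remains to estimate the angle for two atoms.
We split a semicircular element into creation and annihilation parts, as in the inequalities of Haagerup and Pisier~\cite{HP93}.

\begin{lemma}\label{lem:two}
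Let $Z$ be a $\DT(t\delta_0+(1-t)\delta_1,c)$-operator.
Let $0<\theta<1$, and put
\[
s_1=c^2t,\qquad s_2=c^2(1-t),\qquad\beta_1=\frac{s_1}{\theta^2},\qquad\beta_2=\frac{s_2}{(1-\theta)^2}.
\]
Then
\[
\cot\alpha_Z(\{0\},\{1\})\le\sqrt{e^{\beta_1}(e^{\beta_2}-1)}+\sqrt{e^{\beta_2}(e^{\beta_1}-1)}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:dt}(iii), we may take $Z=Q_1+cpXq+(q+Q_2)$, where $Q_1\in p\Nc p$ and $Q_2\in q\Nc q$ have the $*$-moments of $\sqrt{s_1}\,T$ and $\sqrt{s_2}\,T$ in their corners.
We write $Q_1^0=p$ and $Q_2^0=q$.
From~\eqref{eq:Tk}, with $\rho^2=\beta_1$ and $\rho^2=\beta_2$, we get
\begin{equation}\label{eq:Qk}
\|Q_1^k\|\le e^{\beta_1/2}\theta^k,\qquad\|Q_2^l\|\le e^{\beta_2/2}(1-\theta)^l.
\end{equation}

Since $Z$ is upper triangular, $1_{\{0\}}(Z)=p-Y$ for some $Y\in p\Mcal q$.
This idempotent commutes with $Z$, which says that $Y-(Q_1Y-YQ_2)=cpXq$.
Left multiplication by $Q_1$ and right multiplication by $Q_2$ are commuting quasinilpotent maps, so
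\[
Y=c\sum_{k,l\ge0}\binom{k+l}kQ_1^k\,X\,(-Q_2)^l,
\]
with absolute convergence.

Let $\Nc$ act on $\bigoplus_{j\ge1}L^2(\Nc)^{\otimes j}$ by left multiplication on the first tensor factor, and let $L\eta=\hat1\otimes\eta$.
Then $L^*yL=\tau(y)1$ for $y\in\Nc$.
In the vector state of $\hat1\in L^2(\Nc)$, the operator $L+L^*$ is a standard semicircular element free from $\Nc$ (see~\cite{Sh99}).
The GNS representation of this state takes $L+L^*$ to $X$.
Hence $\|Y\|\le\|Y_-\|+\|Y_+\|$, where
\[
Y_-=c\sum_lF_l\,L^*(-Q_2)^l,\qquad Y_+=c\sum_kQ_1^k\,L\,F'_k
\]
and
\[
F_l=\sum_k\binom{k+l}kQ_1^k,\qquad F'_k=\sum_l\binom{k+l}k(-Q_2)^l.
\]
By~\eqref{eq:Qk}, $\|F_l\|\le e^{\beta_1/2}(1-\theta)^{-l-1}$ and $\|F'_k\|\le e^{\beta_2/2}\theta^{-k-1}$.
By $L^*yL=\tau(y)1$ and~\eqref{eq:orth},
\[
Y_-Y_-^*=\sum_l\frac{s_2^{l+1}}{(l+1)!}F_lF_l^*,\qquad Y_+^*Y_+=\sum_k\frac{s_1^{k+1}}{(k+1)!}(F'_k)^*F'_k.
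\]
Thus $\|Y_-\|^2\le e^{\beta_1}(e^{\beta_2}-1)$ and $\|Y_+\|^2\le e^{\beta_2}(e^{\beta_1}-1)$.
Lemma~\ref{lem:riesz} finishes the proof.
\end{proof}

\begin{cor}\label{cor:Phi}
For all $s>0$,
\[
\Phi(s)\le2e^{2s}\sqrt{e^{4s}-1}\le2e^{4s}.
\]
Moreover, $\log\Phi(s)=4s+O(\log s)$ as $s\to\infty$.
\end{cor}

\begin{proof}
For the upper bound, take $t=\theta=\frac12$ in Lemma~\ref{lem:two}.
For the lower bound, use~\eqref{eq:moment2} with $m=1$.
As in the proof of Proposition~\ref{prop:lower}, only $(k_1,l_1)=(k_2,l_2)=(k,l)$ contributes, with a single pairing, and $\omega_\pi=1/((k+1)!\,(l+1)!)$.
Since $Y_0^*Y_0\le\Phi(s)^2q$, we get
\[
\Phi(s)^2\ge2\tau(Y_0^*Y_0)=\sum_{k,l\ge0}\binom{k+l}k^2\frac{s^{k+l+1}}{(k+1)!\,(l+1)!}.
\]
By Stirling's formula, the term with $k=l=\lfloor4s\rfloor$ has logarithm $8s+O(\log s)$.
\end{proof}

\section{The spectral DT-operators}
\label{sec:main}

We now let $\mu$ be any compactly supported Borel probability measure on $\Cpx$.
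The first task is to pass from compact sets to Borel sets.

\begin{thm}\label{thm:angle}
Let $Z$ be a $\DT(\mu,c)$-operator, let $B$ and $C$ be disjoint Borel sets of positive measure, and let $s=c^2\kappa_\mu(B,C)$.
Then $\alpha_Z(B,C)>0$ if and only if $s<\infty$, and in that case
\begin{equation}\label{eq:angle}
\sqrt{e^s-1}\le\cot\alpha_Z(B,C)\le\Phi(s)\le2e^{4s}.
\end{equation}
For every $s\in(0,\infty)$, the numbers $\sqrt{e^s-1}$ and $\Phi(s)$ are the infimum and the maximum of $\cot\alpha_Z(B,C)$ over all $\mu$, $c$, $B$, $C$ with $c^2\kappa_\mu(B,C)=s$.
\end{thm}

\begin{proof}
Suppose first that $B$ and $C$ are compact, and let $p=P(Z,B\cup C)$.
By Theorem~\ref{thm:hs}(iv), $Zp$ and $Z$ have the same Haagerup--Schultz projections for $B$ and for $C$.
By Theorem~\ref{thm:dt}(ii), passing from $Z$ to $Zp$ multiplies $c^2$ by $\mu(B\cup C)$ and divides $\kappa_\mu(B,C)$ by the same number.
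So we may assume $\mu(B\cup C)=1$.
Then~\eqref{eq:angle} follows from Propositions~\ref{prop:lower} and~\ref{prop:upper} and Corollary~\ref{cor:Phi}.

In general, choose increasing sequences of compact sets $B_n\subseteq B$ and $C_n\subseteq C$ of positive measure, with $\mu(B\setminus B_n)\to0$ and $\mu(C\setminus C_n)\to0$.
By monotone convergence, $\kappa_\mu(B_n,C_n)$ increases to $\kappa_\mu(B,C)$.
The projections $P(Z,B_n)$ and $P(Z,C_n)$ increase to $P(Z,B)$ and $P(Z,C)$, so $\alpha_Z(B_n,C_n)$ decreases to $\alpha_Z(B,C)$.
Since $\Phi$ is nondecreasing, we obtain~\eqref{eq:angle} when $s<\infty$.
When $s=\infty$, the lower bound for the cotangent gives $\alpha_Z(B,C)=0$.

The value $\Phi(s)$ is attained, by its definition.
For the infimum, take $\mu=t\delta_0+(1-t)\delta_1$ with $t\ge\frac12$, and $c^2=s/t$.
Then $c^2\kappa_\mu(\{0\},\{1\})=s$.
In Lemma~\ref{lem:two} we have $s_1=s$, and $s_2\to0$ as $t\to1$.
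With $\theta=1-s_2^{1/4}$ we get $\beta_1\to s$ and $\beta_2\to0$, so the bound in that lemma tends to $\sqrt{e^s-1}$.
\end{proof}

If $\mu$ is purely atomic, let
\[
K(\mu)=\sup_a\ \sum_{b\ne a}\frac{\mu(\{b\})}{|a-b|^2},
\]
where $a$ and $b$ range over the atoms.
If $\mu$ is not purely atomic, let $K(\mu)=\infty$.

\begin{lemma}\label{lem:K}
If $\mu$ is not a point mass, then
\[
K(\mu)=\sup\{\kappa_\mu(B,B^c):0<\mu(B)<1\}.
\]
\end{lemma}

\begin{proof}
If $\mu$ is purely atomic, then clearly $\kappa_\mu(B,B^c)\le K(\mu)$, and the sets $B=\{a\}$ give the reverse inequality.

Suppose instead that the non-atomic part $\nu$ of $\mu$ is nonzero.
Take a half-open square of side $\rho$ containing the support of $\mu$, and divide it into $4^n$ congruent half-open squares $Q$.
Let $\Delta_n$ be the union of the sets $Q\times Q$.
By the Cauchy--Schwarz inequality,
\[
\iint_{\Delta_n}\frac{d\nu(z)\,d\nu(w)}{|z-w|^2}\ge\frac{4^n}{2\rho^2}\sum_Q\nu(Q)^2\ge\frac{\nu(\Cpx)^2}{2\rho^2}.
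\]
The sets $\Delta_n$ decrease to a subset of the diagonal, which is $\nu\otimes\nu$-null.
Therefore $|z-w|^{-2}$ is not $\nu\otimes\nu$-integrable, and its integral $J_n$ over the complement of $\Delta_n$ tends to infinity.

Form a set $B$ by including each of the $4^n$ squares independently with probability $\frac12$.
The expected value of $\iint_{B\times B^c}|z-w|^{-2}\,d\nu\,d\nu$ is $J_n/4$.
So, for large $n$, there is a set $B$ with $0<\mu(B)<1$ and
\[
\kappa_\mu(B,B^c)\ge\int_BU_{B^c}\,d\mu\ge J_n/4.
\]
Thus the supremum is infinite.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{thm:main}
Let $c>0$, let $\mu$ be a compactly supported Borel probability measure on $\Cpx$, and let $Z$ be a $\DT(\mu,c)$-operator.
The following are equivalent:
\begin{enumerate}[(i)]
\item $Z$ is spectral;
\item $Z$ has the UNZA property;
\item $Z$ has the NZA property;
\item $\mu$ is purely atomic and $\displaystyle\sup_a\sum_{b\ne a}\frac{\mu(\{b\})}{|a-b|^2}<\infty$, where $a$ and $b$ range over the atoms of $\mu$.
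\end{enumerate}
If these conditions hold and $\mu$ is not a point mass, then
\[
\sqrt{e^{c^2K(\mu)}-1}\le\cot\alpha(Z)\le\Phi(c^2K(\mu))\le2e^{4c^2K(\mu)}.
\]
\end{thm}

\begin{proof}
Since $Z$ is decomposable, (i) and (ii) are equivalent by Theorem~\ref{thm:specunza}.
Conditions (ii) and (iii) are equivalent by Proposition~\ref{prop:nza}.
If $\mu$ is a point mass, then (ii) and (iv) both hold trivially.
Otherwise, apply Theorem~\ref{thm:angle} with $C=B^c$, take the supremum over $B$, and use Lemma~\ref{lem:K} and the monotonicity of $\Phi$.
This gives $\alpha(Z)=0$ when $K(\mu)=\infty$, and the stated inequalities when $K(\mu)<\infty$.
\end{proof}

In particular, spectrality does not depend on $c$.
A radially symmetric measure has no atoms away from the origin, so $\delta_0$ is the only such measure that gives a spectral operator.
This contains Theorem~6.3 of~\cite{DKU23} and the result of~\cite{DKU21} on circular free Poisson operators.
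We can also describe the possible spectra.

\begin{cor}
A nonempty compact set $F\subseteq\Cpx$ is the spectrum of a spectral DT-operator if and only if its isolated points are dense in $F$.
\end{cor}

\begin{proof}
We may assume that $F$ has at least two points.
Suppose $F$ is the support of $\mu$ and $K(\mu)<\infty$.
Then the atoms are dense in $F$, and $|a-b|^2\ge\mu(\{a\})/K(\mu)$ for distinct atoms $a$ and $b$.
So every atom is isolated in $F$.

Conversely, let $a_1,a_2,\ldots$ be the isolated points of $F$, and suppose they are dense.
Let $d_n$ be the distance from $a_n$ to the rest of $F$, and put $\mu=\gamma\sum_n2^{-n}d_n^2\,\delta_{a_n}$, where $\gamma$ is the normalizing constant.
Then $\mu$ has support $F$ and $K(\mu)\le\gamma$.
\end{proof}

For instance, the Cantor set together with the midpoints of its gaps is the spectrum of a spectral DT-operator.
The condition in Theorem~\ref{thm:main} is easy to check in concrete cases.

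\begin{example}
Let $\mu=\sum_{m\ge1}t_m\delta_{1/m}$ with all $t_m>0$.
Then a $\DT(\mu,c)$-operator is spectral if and only if $M=\sup_mm^4t_m$ is finite.
Indeed, the neighboring atoms $\frac1m$ and $\frac1{m+1}$ give $K(\mu)\ge m^2(m+1)^2t_m$, while for every $n$
\[
\sum_{m\ne n}t_m\frac{m^2n^2}{(n-m)^2}\le M\sum_{m\ne n}\Big(\frac1m+\frac1{n-m}\Big)^2\le\pi^2M.
\]
So $t_m=2^{-m}$, which is the undecided Example~2.6 of~\cite{DKU2}, gives a spectral operator.
If $t_m$ is proportional to $m^{-\beta}$, the operator is spectral exactly when $\beta\ge4$.
Non-spectrality for $1<\beta<4$ was shown in~\cite[Example~2.4]{DKU2}.
\end{example}

\begin{example}
Let $\mu=\sum_{m\ge1}t_m\delta_{2^{-m}}$ with all $t_m>0$.
We have $|2^{-m}-2^{-n}|\ge2^{-m-1}$ for $n\ne m$, and $|2^{-m}-2^{-n}|\le2^{-m}$ for $n>m$.
Hence
\[
\sum_m4^mt_m\le K(\mu)\le4\sum_m4^mt_m,
\]
and a $\DT(\mu,c)$-operator is spectral if and only if $\sum_m4^mt_m<\infty$.
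In particular, $t_m=3\cdot4^{-m}$ gives a non-spectral operator.
The criteria of~\cite{DKU2} do not detect this: the atoms are isolated, and a disc of radius $d$ that is centered at one atom and contains another has measure at most $36d^2$.
\end{example}

\begin{rem}
The two optimal bounds in Theorem~\ref{thm:angle} grow like $e^{s/2}$ and $e^{4s}$, so the angle is not a function of $c^2\kappa_\mu(B,C)$ alone.
The upper bound $\Phi(s)$ is determined by the explicit moments in~\eqref{eq:moment2}, and Corollary~\ref{cor:Phi} gives its growth up to a power of $s$.
We do not have a closed formula for it.
\end{rem}

\end{document}
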